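\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LW}{\mathrm{LW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\pFPA}{\mathrm{pFPA}}

\begin{document}

\title{Efficiency of Proportional First-Price Auctions via the AM--GM Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Auto-bidders maximize value subject to a return-on-spend constraint that links their bids across many auctions. Cai, Gupta, Jiang, Liaw, Mehta, Velegkas, and Wang recently showed that the proportional first-price auction has Price of Anarchy (PoA) $1.5$ for two such bidders, and that a variant has PoA at most $2-\frac{1}{4n+1}$ for $n$ bidders. Their proofs rest, respectively, on Lagrangian duality and on the exact solution of a minimization problem.

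We give short, elementary proofs of both upper bounds under the original hypotheses. For two bidders, we use one explicit deviation and the fact that three positive numbers with product $1$ have sum at least $3$. No dual multipliers or optimality conditions are needed. For $n$ bidders, one application of weighted AM--GM replaces the minimization and gives the same constant.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In auto-bidding, an advertiser delegates its bids to an agent that collects as much value as possible while respecting a return-on-spend (ROS) constraint. The constraint applies to the whole campaign, so surplus earned on one query can finance overbidding on another. This can make equilibria inefficient. Aggarwal, Badanidiyuru, and Mehta~\cite{ABM} found that the second-price auction has Price of Anarchy ($\PoA$) $2$, and Liaw, Mehta, and Perlroth~\cite{LMP} showed that, under natural assumptions, no deterministic auction does better.

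Randomization helps. For two bidders, Mehta~\cite{Mehta} obtained a bound of about $1.89$, which was lowered to $1.8$ in~\cite{LMP}. Cai et al.~\cite{Cai} then found the optimal value, $1.5$. It is attained by the \emph{proportional first-price auction} $\pFPA_1$, which draws the winner with probability proportional to the bids and charges the winning bid. They also showed that $\pFPA_{2n}$, which weights each bid by its $2n$-th power, has $\PoA$ below $2$ for $n$ bidders.

Their two-bidder proof obtains a multiplier for each bidder from the Karush--Kuhn--Tucker (KKT) theorem and uses first-order conditions to eliminate the values. It then verifies a polynomial inequality in the bid ratio and the two multipliers, and finishes by complementary slackness. By contrast, the bound of $2$ for the ordinary first-price auction follows from letting each bidder deviate to truthful bids~\cite{DMMZZ}. This suggests a question:
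\begin{quote}
\emph{Does the optimal bound of $1.5$ also follow from one explicit deviation?}
\end{quote}

\subsection{Our Results}

We show that it does, and we also shorten the $n$-bidder analysis. All the bounds below are due to Cai et al.~\cite{Cai}; our contribution is the proofs of the two upper bounds. Table~\ref{tab:summary} compares the arguments. No result of~\cite{Cai} is assumed.

\begin{table}[t]
\centering
\small
\caption{Ingredients of the previous and new upper-bound proofs.}
\label{tab:summary}
\begin{tabular}{lll}
\toprule
\textbf{Bound} & \textbf{Proof in \cite{Cai}} & \textbf{This paper} \\
\midrule
$1.5$ & Slater's condition and KKT multipliers, & One deviation, \\
(two bidders) & first-order conditions, complementary slackness, & three-term AM--GM \\
 & a polynomial inequality in three variables & (Theorem~\ref{thm:main}) \\
\midrule
$2-\frac{1}{4n+1}$ & Marginal-surplus bound, Jensen's inequality, & Marginal-surplus bound, \\
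($n$ bidders) & a convex combination of two welfare bounds, & weighted AM--GM \\
 & exact minimization of an auxiliary function & (Theorem~\ref{thm:n}) \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Two-Bidder Upper Bound (Section~\ref{sec:two}).}
The main theorem is the following.

\begin{theorem}[Formal version in Theorem~\ref{thm:main}]
With two bidders, $\PoA(\pFPA_1)\le 1.5$.
\end{theorem}

Consider the queries that a bidder receives in the optimal allocation. On such a query, let $v$ be its value, $x$ its equilibrium winning probability, and $z$ its winning probability if it bid $v$. Deviating to truthful bids shows that its equilibrium value is at least $\sum zv=\sum xv+\sum(z-x)v$. Our key observation is that the gain $\sum(z-x)v$ can be counted \emph{twice} (Lemma~\ref{lem:deviation}). The reason is that payments grow at least quadratically in the winning probability, so giving up a small fraction of the value on the remaining queries frees about twice that fraction of their cost, or more. It then suffices to show that $(2z-x)v$ plus half the revenue of the query is at least $v$, and this is AM--GM (Lemma~\ref{lem:amgm}).

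\paragraph{Two-Bidder Lower Bound (Section~\ref{sec:lower}).}
For completeness, we include the example of~\cite{Cai} showing that $1.5$ is optimal in a broad class of mechanisms. Our only change is to check both bidders at once.

\paragraph{Upper Bound for $n\ge2$ Bidders (Section~\ref{sec:n}).}
The second upper bound needs only the absence of profitable single-query deviations.

\begin{theorem}[Formal version in Theorem~\ref{thm:n}]
With $n\ge 2$ bidders, the optimal liquid welfare is at most $2-\frac1{4n+1}$ times that of any undominated profile of $\pFPA_{2n}$.
\end{theorem}

Here we charge the value that a bidder misses on a query directly to the payments on that query, one rival at a time (Lemma~\ref{lem:n}). The characteristic equation of~\cite{Cai} appears as the condition that the charges fit within the revenue.

\subsection{Related Work}

We mention only the work that bears on our proofs; the survey~\cite{survey} covers the wider area.

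\paragraph{Proportional First-Price Auctions.}
The closest work is~\cite{Cai}, and we know of no other proof of its upper bounds. We reuse its observation that payment is a convex function of winning probability, as well as its short argument that positive values force positive bids. Its two-bidder proof also ends by bounding the optimum by the equilibrium welfare plus half the revenue. The first step of our Lemma~\ref{lem:n} is its Lemma~5.1, which in turn follows~\cite{LMP}.

\paragraph{Deviations and Smoothness.}
Deng et al.~\cite{DMMZZ} analyze the first-price auction by combining the truthful deviation with the revenue from each bidder's optimal queries; see also~\cite{LMP}. Section~\ref{sec:two} follows this outline with a different deviation. Such arguments are close to the smoothness framework~\cite{ST}, which Colini-Baldeschi et al.~\cite{CB} extended to auto-bidders. Taking a vanishingly small step toward a target strategy is the idea behind the local smoothness of Roughgarden and Schoppmann~\cite{RS}. What is specific to our deviation is that it moves toward truthful bids on some queries and toward zero on the others, at different rates chosen to preserve the ROS constraint.

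\section{Preliminaries}
\label{sec:prelim}

\subsection{Auto-bidders and the Auction}

We work in the model of~\cite{Cai}. There are $n\ge2$ bidders and a finite set $Q$ of queries. Bidder $i$ has value $v_{i,j}\ge0$ for query $j$ and submits a bid $b_{i,j}\ge0$. The values are not all zero.

\begin{definition}[$r$-Proportional First-Price Auction]
For $r>0$, the auction $\pFPA_r$ awards query $j$ to bidder $i$ with probability
\[
 x_{i,j}=\frac{b_{i,j}^r}{\sum_k b_{k,j}^r},
\]
and to nobody if all bids are zero. If at least two bids are positive, the expected payment of bidder $i$ is $p_{i,j}=b_{i,j}x_{i,j}$. Otherwise nobody pays.
\end{definition}

The \emph{surplus} of bidder $i$ on query $j$ is $\Delta_{i,j}=x_{i,j}v_{i,j}-p_{i,j}$, and the \emph{revenue} of the query is $R_j=\sum_i p_{i,j}$. Bidder $i$ seeks to maximize $V_i=\sum_j x_{i,j}v_{i,j}$ subject to the ROS constraint $\sum_j\Delta_{i,j}\ge0$. As usual, a general constraint $\sum_j p_{i,j}\le T_iV_i$ with $T_i>0$ reduces to this one by replacing $v_{i,j}$ with $T_iv_{i,j}$.

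\begin{definition}[Equilibrium and Undominated Bids]
A bid profile satisfying all ROS constraints is an \emph{equilibrium} if no bidder can strictly increase its value by changing its own bids while still satisfying its constraint. It is \emph{undominated} if no bidder can do so by changing a single bid. In particular, equilibria are undominated.
\end{definition}

\begin{remark}
\label{rem:positive}
In an undominated profile of $\pFPA_r$, $v_{i,j}>0$ implies $b_{i,j}>0$. Indeed, replacing a zero bid by $v_{i,j}$ would add value without reducing surplus.
\end{remark}

\subsection{Welfare and the Price of Anarchy}

With the normalization above, the \emph{liquid welfare}~\cite{DPL} of a profile is $\LW(\ALG)=\sum_iV_i$. Assign each query that has positive value for somebody to one bidder who values it most, and let $O_i$ be the set assigned to bidder $i$. The optimal liquid welfare is
\[
 \LW(\OPT)=\sum_i\sum_{j\in O_i}v_{i,j}.
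\]
The $\PoA$ of a mechanism is the supremum of $\LW(\OPT)/\LW(\ALG)$ over all instances and their equilibria. Adding the ROS constraints gives
\begin{equation}
\label{eq:revenue}
 \sum_{j\in Q}R_j\le\LW(\ALG).
\end{equation}

\section{One Deviation Gives \texorpdfstring{$\PoA\le1.5$}{PoA <= 1.5}}
\label{sec:two}

Fix an equilibrium of $\pFPA_1$ with two bidders, and write $-i$ for the rival of $i$. For $j\in O_i$, let
\[
 z_{i,j}=\frac{v_{i,j}}{v_{i,j}+b_{-i,j}}
\]
be the probability that bidder $i$ would win query $j$ by bidding its value. The proof consists of two lemmas: one about a single bidder, and one about a single query.

\begin{lemma}
\label{lem:deviation}
Each bidder $i$ satisfies $\displaystyle\sum_{j\in O_i}(2z_{i,j}-x_{i,j})\,v_{i,j}\le V_i$.
\end{lemma}

\begin{proof}
Drop the index $i$, and let $a_j$ be the rival's bid on query $j$. Fix $t\in(0,1)$ and set
\[
 y_j=\begin{cases}
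 t^2x_j+(1-t^2)z_j & \text{if } j\in O,\\
 t\,x_j & \text{if } j\notin O.
 \end{cases}
\]
We claim that the bidder can win each query $j$ with probability at least $y_j$ and with surplus at least $t^2\Delta_j$.

If $a_j=0$, any positive bid wins for free, with surplus $v_j\ge t^2\Delta_j$. If $a_j>0$, then $y_j<1$. For $y\in[0,1)$, the bid $a_jy/(1-y)$ wins with probability $y$ and has surplus
\[
 D(y)=v_jy-\frac{a_jy^2}{1-y}=v_jy-a_j\,(y^2+y^3+\cdots).
\]
For $j\in O$, the function $D$ is concave and $D(z_j)=0$, since a truthful bid leaves no surplus; hence $D(y_j)\ge t^2D(x_j)$. For $j\notin O$, comparing the series term by term gives $D(tx_j)\ge t^2D(x_j)$. As $D(x_j)=\Delta_j$, the claim follows.

This deviation has total surplus at least $t^2\sum_j\Delta_j\ge0$, so it satisfies the ROS constraint and cannot increase the bidder's value. Thus $\sum_j y_jv_j\le\sum_jx_jv_j$, that is,
\[
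 (1-t^2)\sum_{j\in O}(z_j-x_j)v_j\le(1-t)\sum_{j\notin O}x_jv_j .
\]
Divide by $1-t$, let $t\to1$, and add $\sum_{j\in O}x_jv_j$ to both sides.
\end{proof}

\begin{lemma}
\label{lem:amgm}
Each query $j\in O_i$ satisfies $v_{i,j}\le(2z_{i,j}-x_{i,j})\,v_{i,j}+\frac12R_j$.
\end{lemma}

\begin{proof}
Drop the indices. The bidder's own bid $b$ is positive by Remark~\ref{rem:positive}. If the rival bids $0$, then $x=z=1$ and the claim is immediate. Otherwise, scale the value and both bids so that the rival bids $1$. Then
\[
 zv=v-1+\frac1{1+v},\qquad
 xv=v-\frac{v}{1+b},\qquad
 R=\frac{1+b^2}{1+b}=b-1+\frac2{1+b}.
\]
Therefore
\[
 (2z-x)v+\frac R2-v=\frac{2}{1+v}+\frac{1+v}{1+b}+\frac{1+b}{2}-3 .
\]
The three fractions on the right have product $1$, so their sum is at least $3$ by AM--GM.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.5]{Cai}}]
\label{thm:main}
Every equilibrium of $\pFPA_1$ with two bidders satisfies $\LW(\OPT)\le\frac32\,\LW(\ALG)$.
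\end{theorem}

\begin{proof}
Sum Lemma~\ref{lem:amgm} over $O_1$ and $O_2$, and apply Lemma~\ref{lem:deviation} and Eq.~\eqref{eq:revenue}:
\[
 \LW(\OPT)\le V_1+V_2+\frac12\sum_{j\in Q}R_j\le\frac32\,\LW(\ALG).\qedhere
\]
\end{proof}

\section{The Matching Lower Bound: \texorpdfstring{$\PoA\ge1.5$}{PoA >= 1.5}}
\label{sec:lower}

The construction in this section is that of~\cite{Cai}, which builds on~\cite{LMP}. Consider any two-bidder single-slot mechanism in which only the winner pays, prices are non-negative, and the following properties hold.
\begin{enumerate}
 \item \textbf{Allocation.} A bidder's winning probability is non-decreasing in its own bid, and a zero bid never beats a positive one. Against a zero bid, the winning probability attains its maximum $\pi_0>0$ at some bid $B_0>0$.
 \item \textbf{Anonymity.} Exchanging the two bids exchanges the winning probabilities and the prices.
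 \item \textbf{Prices.} A sole positive bidder pays nothing. At some tie $(B,B)$ with $B>0$, each bidder wins with probability $\pi^*>0$ and pays $w>0$ upon winning. Any bid above $B$ that wins against $B$ with probability greater than $\pi^*$ pays at least $w$ upon winning.
\end{enumerate}
Note that $\pi^*\le\frac12$. The auction $\pFPA_1$ has these properties, with $B_0=B=w=\pi_0=1$ and $\pi^*=\frac12$.

\begin{theorem}[{\cite[Theorem~4.1]{Cai}}]
\label{thm:lower}
Every such mechanism has $\PoA\ge\frac1{2\pi^*}+\frac1{2\pi_0}\ge\frac32$.
\end{theorem}

\begin{proof}
Let $0<\epsilon<w/2$. One shared query has values $u_1=\epsilon$ and $u_2=w-\epsilon$. Each bidder $i$ also has a private query, worth $\pi^*(w-u_i)/\pi_0$ to it and nothing to its rival. Let each bidder bid $B$ on the shared query, $B_0$ on its private query, and $0$ on the remaining one. Each then has value and spend both equal to $\pi^*w$.

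No bid extracts more than $\pi^*(w-u_i)$ from the private query of bidder $i$. To gain value, the bidder must therefore win the shared query with some probability $y>\pi^*$, which requires a bid above $B$ and a price of at least $w$. Its total surplus would be at most $(\pi^*-y)(w-u_i)<0$. Hence the profile is an equilibrium. It has $\LW(\ALG)=2\pi^*w$, while $\LW(\OPT)=w-\epsilon+\pi^*w/\pi_0$. Let $\epsilon\to0$.
\end{proof}

\section{Many Bidders: \texorpdfstring{$\PoA\le2-\frac1{4n+1}$}{PoA <= 2 - 1/(4n+1)}}
\label{sec:n}

Fix $n\ge2$ and $r>0$, and let $c$ be the unique positive solution of
\begin{equation}
\label{eq:c}
 (n-1)c^{r+1}+c=r .
\end{equation}
This is the constant of~\cite[Lemma~5.4]{Cai}. We show that the revenue of each query covers $c$ times the value that any one bidder misses on it.

\begin{lemma}
\label{lem:n}
In an undominated profile of $\pFPA_r$, we have $c\,(1-x_{i,j})\,v_{i,j}\le R_j$ for all $i$ and $j$.
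\end{lemma}

\begin{proof}
Drop the index $j$. We may assume that $v_i>0$ and $x_i<1$. Then $b_i>0$ by Remark~\ref{rem:positive}, and some other bid is positive too. Hence $p_k=b_kx_k$ for all $k$, and $\partial x_i/\partial b_i=rx_i(1-x_i)/b_i>0$. The surplus $x_i(v_i-b_i)$ cannot have positive derivative in $b_i$, for then a slightly higher bid would increase both value and surplus. Thus $r(1-x_i)(v_i-b_i)\le b_i$, which rearranges to
\begin{equation}
\label{eq:marginal}
 r(1-x_i)v_i\le p_i+\sum_{k\ne i}(r+1)\,b_ix_k .
\end{equation}
Weighted AM--GM gives $(r+1)(cb_i)\,b_k^r\le r\,b_k^{r+1}+(cb_i)^{r+1}$. After division by $\sum_\ell b_\ell^r$, this reads $c\,(r+1)\,b_ix_k\le rp_k+c^{r+1}p_i$. Multiplying Eq.~\eqref{eq:marginal} by $c$ and using Eq.~\eqref{eq:c}, we get
\[
 rc\,(1-x_i)v_i\le\bigl(c+(n-1)c^{r+1}\bigr)p_i+r\sum_{k\ne i}p_k=rR.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Lemmas~5.3--5.4 and Theorem~5.5]{Cai}}]
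\label{thm:n}
Every undominated profile of $\pFPA_r$ satisfies $\LW(\OPT)\le(1+\frac1c)\,\LW(\ALG)$. For $r=2n$, we have $1+\frac1c<2-\frac1{4n+1}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:n} and Eq.~\eqref{eq:revenue},
\[
 \LW(\OPT)\le\sum_i\sum_{j\in O_i}\Bigl(x_{i,j}v_{i,j}+\frac{R_j}{c}\Bigr)\le\Bigl(1+\frac1c\Bigr)\LW(\ALG).
\]
Now let $r=2n$ and $c_0=1+\frac1{4n}$. Since $c_0^{2n}<\sqrt e<2$, we have $(n-1)c_0^{2n+1}+c_0<(2n-1)c_0<2n$. The left side of Eq.~\eqref{eq:c} is increasing in $c$, so $c>c_0$ and $1+\frac1c<1+\frac1{c_0}=2-\frac1{4n+1}$.
\end{proof}

\end{document}
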